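\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[colorlinks=true, linktocpage=true, linkcolor=magenta, citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\Rset}{\mathbf R}
\newcommand{\Sset}{\mathbf S}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\Rscr}{\mathscr R}

\begin{document}

\allowdisplaybreaks

\title[Sharp inequalities for circular means]
{Sharp inequalities for circular means via reversed Hardy--Littlewood--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_tf(x)$ be the mean of $f$ over the circle of center $x$ and radius $t$ in the plane. We prove the sharp space-time inequality
\[
\int_0^\infty\int_{\Rset^2}|A_tf(x)|^6\,t^3\,dx\,dt\leqslant \frac1{24\pi^2}\|f\|_{L^2(\Rset^2)}^6
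\]
and classify its optimal functions. More generally, we find the best constant and all optimal functions for the M\"obius invariant Radon transform over the circles of $\Rset^n$, in every dimension and for every exponent for which it is bounded. We do the same for spheres of codimension two at the endpoint exponent, and for spheres of any dimension in a partial range of exponents. These upper bounds are derived from sharp \emph{reversed} Hardy--Littlewood--Sobolev inequalities, among them one whose kernel is the squared volume of an inscribed simplex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few integral operators have an $L^p$--$L^q$ norm that can be computed exactly. The basic example is the Riesz potential. Lieb \cite{Lieb} found the best constant in the conformally invariant Hardy--Littlewood--Sobolev (HLS) inequality, and Beckner \cite[Theorem 6]{Beckner95}, \cite[Theorem 15]{Beckner13} treated its multilinear version. We shall use their results in the following form.

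\begin{theoremA}
Let $F$ range over the non-negative, non-zero functions on $\Rset^n$ for which the denominators below are finite.
\begin{itemize}
\item[(i)] If $0<\gamma<n$ and $p=2n/(2n-\gamma)$, then
\[
\|F\|_{L^p(\Rset^n)}^{-2}\int_{\Rset^n}\int_{\Rset^n}F(y)F(z)|y-z|^{-\gamma}\,dy\,dz
\]
has a finite maximum. It is attained exactly at the functions $c(b^2+|y-\overline y|^2)^{-n/p}$ with $b,c>0$ and $\overline y\in\Rset^n$.
\item[(ii)] If $0<\gamma<2n/3$ and $p=n/(n-\gamma)$, then
\[
\|F\|_{L^p(\Rset^n)}^{-3}\int_{(\Rset^n)^3}\prod_{i=0}^2F(y_i)\prod_{i<j}|y_i-y_j|^{-\gamma}\,dy_0\,dy_1\,dy_2
\]
has a finite maximum, attained at the functions $c(b^2+|y-\overline y|^2)^{-n/p}$.
\end{itemize}
\end{theoremA}

When the kernel is a positive power of the distance, the HLS inequality changes direction. This was found by Dou and Zhu \cite{DouZhu}; see also Beckner \cite{Beckner15}. Ng\^o and Nguyen \cite{NgoNguyen} gave another proof, obtained optimal functions for all exponents, and classified the solutions of the Euler--Lagrange system in the conformal case. We state the result on the sphere $\Sset^k$. Throughout the paper, $du$ and $dv$ denote rotation invariant \emph{probability} measures on spheres. We put
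\begin{equation}\label{eqM}
M_k(\lambda)=\int_{\Sset^k}\int_{\Sset^k}|u-v|^\lambda\,du\,dv
=\frac{2^{\lambda+k-1}\,\Gamma(\frac{k+1}2)\,\Gamma(\frac{k+\lambda}2)}{\sqrt\pi\;\Gamma(k+\frac\lambda2)},\qquad \lambda>-k.
\end{equation}
By a \emph{bubble on $\Sset^k$} we mean a function $\ell^{-k}$, where $\ell$ is affine and strictly positive on $\Sset^k$.

\begin{theoremB}[sharp reversed HLS inequality \cite{DouZhu,NgoNguyen}]
Let $k\geqslant1$ and $\lambda>0$. For any non-negative $g\in L^1(\Sset^k)$,
\begin{equation}\label{eqRHLS}
\int_{\Sset^k}\int_{\Sset^k}\big(g(u)g(v)\big)^{1+\frac\lambda{2k}}|u-v|^\lambda\,du\,dv\geqslant M_k(\lambda)\Big(\int_{\Sset^k}g\,du\Big)^{2+\frac\lambda k},
\end{equation}
with equality if and only if $g$ is zero or a bubble.
\end{theoremB}

Reversed inequalities have been studied mostly in connection with curvature equations with negative exponents and with fast diffusion; see for instance \cite{FKT,CDDFH}. The purpose of this paper is to show that they also give sharp \emph{upper} bounds for operators much more singular than Riesz potentials, namely averages over circles and spheres.

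For averages over affine planes, the problem of best constants was posed by Baernstein and Loss \cite{BaernsteinLoss}. Its endpoint case was solved by Christ \cite{Christ}, Drouot \cite{Drouot} and Flock \cite{Flock}. The model curved operator is the circular mean
\[
A_tf(x)=\frac1{2\pi}\int_0^{2\pi}f\big(x+t(\cos\theta,\sin\theta)\big)\,d\theta,\qquad x\in\Rset^2,\ t>0.
\]
Estimates for $A_tf(x)$ in both variables $(x,t)$ are central to the study of the circular maximal function of Bourgain \cite{Bourgain}; see \cite{Schlag,SchlagSogge}. To our knowledge, the best constants in the scale invariant estimates of this kind have not been determined. Our first result gives all of them for data in $L^2$. We write $B$ for Euler's beta function.

\begin{theorem}\label{thmPLANE}
Let $2<q\leqslant6$. For any $f\in L^2(\Rset^2)$,
\begin{equation}\label{eqPlane}
\int_0^\infty\int_{\Rset^2}|A_tf(x)|^q\,t^{q-3}\,dx\,dt\leqslant \frac12(4\pi)^{1-q/2}B\Big(\frac q2-1,\frac12\Big)\|f\|_{L^2(\Rset^2)}^q .
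\end{equation}
Equality holds if and only if $f(y)=c(b^2+|y-\overline y|^2)^{-1}$ for some $c\in\mathbf C$, $b>0$ and $\overline y\in\Rset^2$. For every other $q>0$, the inequality fails with any finite constant.
\end{theorem}

At the endpoint $q=6$, the constant is $1/(24\pi^2)$. The Fourier multiplier of $t^{1/2}A_t$ is $t^{1/2}J_0(t|\xi|)$, which for large $t|\xi|$ behaves like a multiple of $|\xi|^{-1/2}\cos(t|\xi|-\pi/4)$. Thus the endpoint inequality is the counterpart for circular means of the Strichartz inequality for the wave equation in the plane, whose sharp form is due to Foschi \cite{Foschi}.

The inequality also has a geometric meaning. Let a conformal metric $f^2|dx|^2$ on the plane have area $\mathcal A$, and let $L(x,t)$ be the length in this metric of the Euclidean circle of center $x$ and radius $t$. Then
\[
\int_0^\infty\int_{\Rset^2}L(x,t)^6\,\frac{dx\,dt}{t^3}\leqslant\frac{8\pi^4}3\,\mathcal A^3 ,
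\]
and equality characterizes the round spheres.

Let us now pass to higher dimensions, and fix $1\leqslant k\leqslant n-1$. A $k$-dimensional sphere in $\Rset^n$ is described by a triple $\sigma=(x,t,P)$. Here $x\in\Rset^n$ is the center, $t>0$ is the radius, and $P$ is a $(k+1)$-dimensional linear subspace. Let $S_P$ be the unit sphere of $P$, and let $dP$ be the invariant probability measure on the Grassmannian. We define
\[
\Rscr f(\sigma)=t^k\int_{S_P}f(x+tu)\,du,\qquad d\mu(\sigma)=\frac{dx\,dt\,dP}{t^{n+1}} .
\]
Up to a constant, $\Rscr f(\sigma)$ is the integral of $f$ over $\sigma$, and $\mu$ is the M\"obius invariant measure on the space of spheres. Scaling allows a bound from $L^p(\Rset^n)$ to $L^q(\mu)$ only for $p=n/k$, so we study
\begin{equation}\label{eqMain}
\int|\Rscr f|^q\,d\mu\leqslant\Cscr_{n,k,q}\,\|f\|_{L^{n/k}(\Rset^n)}^q ,
\end{equation}
where
\begin{equation}\label{eqConstant}
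\Cscr_{n,k,q}=\frac12\,|\Sset^n|^{1-kq/n}\,B\Big(\frac{kq-n}2,\frac{n-k}2\Big)
\end{equation}
and $|\Sset^n|$ is the usual surface area. The optimal functions will be
\begin{equation}\label{eqBubble}
f(y)=c\,(b^2+|y-\overline y|^2)^{-k},\qquad c\in\mathbf C,\quad b>0,\quad \overline y\in\Rset^n .
\end{equation}
For circles we obtain a complete answer. Theorem \ref{thmPLANE} is the case $n=2$ of the next theorem.

\begin{theorem}[circles]\label{thmCIRCLES}
Let $k=1$, $n\geqslant2$ and $q>0$. The operator $\Rscr$ is bounded from $L^n(\Rset^n)$ to $L^q(\mu)$ if and only if $n<q\leqslant3n$. In this range \eqref{eqMain} holds, with equality if and only if $f$ is of the form \eqref{eqBubble}.
\end{theorem}

For general $k$, boundedness requires $n/k<q\leqslant(k+2)n/k$; see Lemma \ref{lemRange}. We settle the following part of this range. Case (b) is the endpoint for spheres of codimension two, in every dimension.

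\begin{theorem}[spheres]\label{thmSPHERES}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $1\leqslant k\leqslant n-1$, $q\geqslant2$ and $n/k<q\leqslant2n/k$;
\item[(b)] $n\geqslant3$, $k=n-2$ and $q=n^2/(n-2)$.
\end{itemize}
Then \eqref{eqMain} holds, with equality if and only if $f$ is of the form \eqref{eqBubble}.
\end{theorem}

The idea of the proofs is to read \eqref{eqRHLS} from right to left. It bounds a power of the integral of $f$ over one sphere by a double integral over that sphere. Integrating over all spheres produces the ordinary HLS functional on $\Rset^n$. The functions \eqref{eqBubble} restrict to multiples of bubbles on \emph{every} sphere, so nothing is lost in either step. This proves Theorem \ref{thmSPHERES}(a).

To reach the endpoint we need as many points as it takes to determine a sphere, that is, $k+2$. For $u_0,\dots,u_{k+1}\in\Sset^k$ put
\[
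\Delta(u_0,\dots,u_{k+1})=\big|\det\big((1,u_0),\dots,(1,u_{k+1})\big)\big| .
\]
This is $(k+1)!$ times the volume of the inscribed simplex with these vertices.

\begin{theorem}[reversed HLS inequality for inscribed simplices]\label{thmREVERSED}
Suppose that either $k=1$ and $\lambda>0$, or $k\geqslant1$ and $\lambda=2$. For any non-negative $g\in L^1(\Sset^k)$,
\begin{equation}\label{eqSimplex}
\int\prod_{i=0}^{k+1}g(u_i)^{1+\frac\lambda k}\,\Delta^\lambda\,d\mathbf u\geqslant\Big(\int\Delta^\lambda\,d\mathbf u\Big)\Big(\int_{\Sset^k}g\,du\Big)^{(k+2)(1+\frac\lambda k)},
\end{equation}
where $d\mathbf u=du_0\cdots du_{k+1}$. Equality holds if and only if $g$ is zero or a bubble.
\end{theorem}

Some of the ideas we use have a long history. Combining a lower bound for random simplices in each section with a formula of Blaschke--Petkantschin type goes back to Busemann \cite{Busemann}. Drury \cite{Drury} used such formulas for the $k$-plane transform, and his identity also enters the work of Christ \cite{Christ}. The works \cite{Christ,Drouot,Flock} rely on symmetrization in $\Rset^n$ and on a projective symmetry. Our endpoint arguments instead treat one sphere at a time.

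The plane curve in Section \ref{subsecCircle} and the averages of its determinants were considered by Tabachnikov \cite{Tabachnikov}. He used frieze relations for the polygonal problem, and he conjectured the bound of Lemma \ref{lemChord} for arithmetic means. We need that lemma only as a tool. Its proof is a maximum principle in the spirit of the Ahlfors--Schwarz lemma.

The paper is organized as follows. Theorem \ref{thmREVERSED} is proved in Section \ref{secREVERSED}, and the inequality \eqref{eqMain} in Section \ref{secINEQUALITY}. In Section \ref{secCLASSIFICATION} we classify the optimal functions, and we say which exponents are left open when $k\geqslant2$.

\section{The reversed inequality for inscribed simplices: Proof of Theorem \ref{thmREVERSED}}\label{secREVERSED}

\subsection{Preliminaries}\label{subsecMobius}

Let $\Lambda$ be a linear map of $\Rset^{k+2}$ which preserves the form $X_0^2-X_1^2-\dots-X_{k+1}^2$ and the forward light cone. For $u\in\Sset^k$ write
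\[
\Lambda(1,u)=\ell(u)\,(1,u').
\]
Then $\ell$ is affine and positive on $\Sset^k$, and $u\mapsto u'$ is a M\"obius transformation. Since $|\det\Lambda|=1$, we have the standard identities
\begin{equation}\label{eqMobius}
du'=\frac{du}{\ell(u)^k},\qquad|u'-v'|^2=\frac{|u-v|^2}{\ell(u)\ell(v)},\qquad\Delta(u_0',\dots,u_{k+1}')=\frac{\Delta(u_0,\dots,u_{k+1})}{\ell(u_0)\cdots\ell(u_{k+1})} .
\end{equation}
Up to a positive factor, every affine function which is positive on $\Sset^k$ arises in this way. The substitution $u\mapsto u'$ therefore shows that bubbles give equality in \eqref{eqSimplex}. It also shows that they give equality in \eqref{eqRHLS} for every $\lambda>-k$.

In the rest of this section we assume that $g\neq0$.

\subsection{The case $k=1$}\label{subsecCircle}

Let $\varphi:\Rset\to\Rset$ be of class $C^1$, with $\varphi'>0$ and $\varphi(s+\pi)=\varphi(s)+\pi$. Define
\[
\Gamma(s)=\frac{(\cos\varphi(s),\sin\varphi(s))}{\sqrt{\varphi'(s)}},\qquad D(s,t)=\det\big(\Gamma(s),\Gamma(t)\big)=\frac{\sin(\varphi(t)-\varphi(s))}{\sqrt{\varphi'(s)\varphi'(t)}} .
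\]
Then $\Gamma(s+\pi)=-\Gamma(s)$, and $D(s,t)>0$ whenever $0<t-s<\pi$. For $0<a<\pi$, consider the geometric mean
\[
G(a)=\exp\Big(\frac1\pi\int_0^\pi\log D(s,s+a)\,ds\Big).
\]

\begin{lemma}\label{lemChord}
There holds $G(a)\geqslant\sin a$ for all $a\in(0,\pi)$.
\end{lemma}

\begin{proof}
Let $0<h<\min\{a,\pi-a\}$. The Pl\"ucker relation for four plane vectors reads
\[
D(s,s+a)D(s+h,s+a+h)=D(s,s+h)D(s+a,s+a+h)+D(s,s+a+h)D(s+h,s+a).
\]
All six determinants are positive and $\pi$-periodic in $s$. The geometric mean is multiplicative, translation invariant and superadditive. Hence
\begin{equation}\label{eqPtolemy}
G(a)^2\geqslant G(h)^2+G(a+h)G(a-h).
\end{equation}

The function $\rho(a)=G(a)/\sin a$ is continuous and positive on $(0,\pi)$. As $a\to0$, we have $D(s,s+a)/a\to1$ uniformly in $s$. Moreover $D(s,s+\pi-a)=D(s-a,s)$, so $G(\pi-a)=G(a)$. Thus $\rho$ tends to $1$ at both ends of the interval.

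Suppose that $m=\inf\rho<1$. Then $m=\rho(a)$ for some $a\in(0,\pi)$. Since $\sin(a+h)\sin(a-h)=\sin^2a-\sin^2h$, inequality \eqref{eqPtolemy} gives
\[
m^2\sin^2a\geqslant\rho(h)^2\sin^2h+m^2(\sin^2a-\sin^2h).
\]
This says that $\rho(h)\leqslant m<1$ for all small $h$, a contradiction.
\end{proof}

Denote the left hand side of \eqref{eqSimplex} by $J(g)$. We prove the case $k=1$ in three steps.

\medskip\noindent\textbf{Step 1}. \textit{The case where $g$ is continuous and positive.}

Normalize $\int g\,du=1$ and write $u=e^{2i\theta}$, so that $du=d\theta/\pi$ on $[0,\pi)$. Let $\varphi$ be the inverse function of $\theta\mapsto\int_0^\theta g(e^{2i\tau})\,d\tau$. It is of the type considered above, and $\varphi'(s)=1/g(e^{2i\varphi(s)})$. For three points of the unit circle,
\begin{equation}\label{eqTriangle}
\Delta(u_0,u_1,u_2)=\frac12\prod_{i<j}|u_i-u_j| .
\end{equation}
Under the substitution $u_j=e^{2i\varphi(s_j)}$, we have $g(u_j)\,du_j=ds_j/\pi$ and
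\[
g(u_0)g(u_1)g(u_2)\,\Delta=4\prod_{i<j}|D(s_i,s_j)| .
\]
Consequently,
\[
J(g)=\frac{2\cdot4^\lambda}{\pi^2}\iint_{0<a<b<\pi}\Big(\frac1\pi\int_0^\pi\big[D(s,s+a)D(s+a,s+b)D(s,s+b)\big]^\lambda ds\Big)da\,db .
\]
By the arithmetic-geometric mean inequality and Lemma \ref{lemChord}, the inner average is at least
\[
\big[G(a)G(b-a)G(b)\big]^\lambda\geqslant\big[\sin a\,\sin(b-a)\,\sin b\big]^\lambda .
\]
The right hand side is the value of the inner average for $g=1$. Hence $J(g)\geqslant J(1)$.

Suppose that $J(g)=J(1)$. By continuity, both inequalities are equalities for all $0<a<b<\pi$. Therefore
\[
D(s,s+a)D(s+a,s+b)D(s,s+b)=\sin a\,\sin(b-a)\,\sin b
\]
for all $s$. Dividing by $b-a$ and letting $b\searrow a$, we get $D(s,s+a)=\sin a$. Since $\Gamma(s+\pi)=-\Gamma(s)$, it follows that $D(s,t)=\sin(t-s)$ for all $s$ and $t$.

Hence $\Gamma(t)=T(\cos t,\sin t)$, where the matrix $T$ has columns $\Gamma(0)$ and $\Gamma(\pi/2)$, and $\det T=1$. The identity $|T^{-1}\Gamma(t)|=1$ now means that
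\[
\frac1{g(e^{2i\theta})}=|T^{-1}(\cos\theta,\sin\theta)|^2 .
\]
The right hand side is a positive affine function of $(\cos2\theta,\sin2\theta)$, so $g$ is a bubble.

\medskip\noindent\textbf{Step 2}. \textit{The inequality for general $g$.}

A bounded $g\geqslant0$ is the a.e.\ limit of a uniformly bounded sequence of positive continuous functions. So \eqref{eqSimplex} holds for bounded $g$ by dominated convergence. Applying it to $\min\{g,j\}$ and letting $j\to\infty$ gives the general case.

\medskip\noindent\textbf{Step 3}. \textit{Equality for general $g$.}

Suppose that $g$ gives equality, so that in particular $J(g)<\infty$. Put
\[
V(u)=\int_{\Sset^1}\int_{\Sset^1}\big(g(v)g(w)\big)^{1+\lambda}\Delta(u,v,w)^\lambda\,dv\,dw .
\]
This function is everywhere positive, and it is lower semicontinuous by Fatou's lemma. It is thus bounded below by a positive constant. Since $J(g)=\int g^{1+\lambda}V\,du$, we obtain $g^{1+\lambda}\in L^1$. It follows that $V$ is continuous.

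Suppose that $E=\{g=0\}$ has positive measure, and replace $g$ by $g+\varepsilon\chi_E$. The left hand side of \eqref{eqSimplex} increases by $O(\varepsilon^{1+\lambda})$, while the right hand side increases by at least a positive multiple of $\varepsilon$. This contradicts Step 2. Hence $g>0$ a.e.

Now apply Step 2 to $g(1+\varepsilon\psi)$, with $\psi$ bounded, and differentiate at $\varepsilon=0$. This gives
\[
\int g^{1+\lambda}V\psi\,du=\kappa\int g\psi\,du,\qquad\kappa=J(g)\Big/\int g\,du>0 .
\]
Therefore $g=(\kappa/V)^{1/\lambda}$ a.e. This function is continuous and positive, so it is a bubble by Step 1.

\subsection{The case $\lambda=2$}

Write $N=k+2$ and $X(u)=(1,u)\in\Rset^N$, and let $h=g^{N/k}$. Suppose first that $h\in L^1$. The matrix
\[
\Sigma=\int_{\Sset^k}h(u)\,X(u)X(u)^{\mathsf T}du
\]
is positive definite, because hyperplane sections of $\Sset^k$ are null sets. Expanding the two determinants in $\Delta^2$ shows that the left hand side of \eqref{eqSimplex} equals $N!\det\Sigma$. For $g=1$ we have $\det\Sigma=(k+1)^{-(k+1)}$. So we must prove that
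\begin{equation}\label{eqDet}
\Big(\int g\,du\Big)^{N^2/k}\leqslant(k+1)^{k+1}\det\Sigma .
\end{equation}
If $h\notin L^1$, the matrices associated with $\min\{h,j\}$ are positive definite and increase with $j$, and their traces tend to infinity. Their determinants then tend to infinity, and \eqref{eqSimplex} holds with strict inequality. We may thus assume that $h\in L^1$.

\medskip\noindent\textbf{Step 1}. \textit{Reduction to a quadratic form.}

Put $a(u)=X(u)^{\mathsf T}\Sigma^{-1}X(u)$. Then $\int ha\,du=N$. Since $g=(ha)^{k/N}a^{-k/N}$, H\"older's inequality gives
\begin{equation}\label{eqHolder}
\Big(\int g\,du\Big)^{N^2/k}\leqslant N^N\Big(\int a^{-k/2}\,du\Big)^{2N/k}.
\end{equation}
Equality holds only if $g$ is a multiple of $a^{-k/2}$.

\medskip\noindent\textbf{Step 2}. \textit{Estimate of the last integral.}

The positive definite form $\Sigma^{-1}$ and the Lorentz form can be diagonalized simultaneously. Hence there is a map $\Lambda$ as in Section \ref{subsecMobius} such that
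\[
\Lambda^{\mathsf T}\Sigma^{-1}\Lambda=\operatorname{diag}(a_0,\dots,a_{k+1}),\qquad a_i>0,\qquad a_0a_1\cdots a_{k+1}=\frac1{\det\Sigma}.
\]
Let $b_i=a_0+a_i$ for $1\leqslant i\leqslant k+1$, and let $b(u)=\sum_{i=1}^{k+1}b_i(u\cdot e_i)^2$. Then $a(u')=\ell(u)^{-2}b(u)$ on $\Sset^k$. We use \eqref{eqMobius}, H\"older's inequality, and the formula for the volume of an ellipsoid, in this order, to obtain
\begin{equation}\label{eqEllipsoid}
\int a^{-k/2}\,du=\int b^{-k/2}\,du\leqslant\Big(\int b^{-(k+1)/2}\,du\Big)^{\frac k{k+1}}=\prod_{i=1}^{k+1}b_i^{-\frac k{2(k+1)}} .
\end{equation}
Next, regard $b_i$ as the sum of $a_0$ and $k+1$ copies of $a_i/(k+1)$. The arithmetic-geometric mean inequality gives $b_i^N\geqslant N^Na_0\big(a_i/(k+1)\big)^{k+1}$. Therefore
\[
\Big(\int a^{-k/2}\,du\Big)^{2N/k}\leqslant\prod_{i=1}^{k+1}b_i^{-\frac N{k+1}}\leqslant N^{-N}(k+1)^{k+1}\det\Sigma .
\]
Together with \eqref{eqHolder}, this proves \eqref{eqDet}.

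\medskip\noindent\textbf{Step 3}. \textit{Equality.}

Equality in \eqref{eqEllipsoid} forces $b$ to be constant on $\Sset^k$. Then $a(u')^{1/2}$ is a multiple of $1/\ell(u)$. But $1/\ell(u)$ is the first coordinate of $\Lambda^{-1}(1,u')$, so it is a positive affine function of $u'$. By the equality case of \eqref{eqHolder}, $g$ is a bubble. The proof of Theorem \ref{thmREVERSED} is complete.

\section{The sharp inequality for spherical means: Proof of \eqref{eqMain}}\label{secINEQUALITY}

For $f\in L^{n/k}(\Rset^n)$ and a sphere $\sigma=(x,t,P)$, put
\[
g_\sigma(u)=t^kf(x+tu),\qquad u\in S_P .
\]
Since $f$ is locally integrable, Fubini's theorem shows that $g_\sigma\in L^1(S_P)$ for $\mu$-a.e.\ $\sigma$, and $\Rscr f(\sigma)=\int g_\sigma\,du$. As $|\Rscr f|\leqslant\Rscr|f|$, we assume in this section that $f\geqslant0$.

Let $f_0(y)=(1+|y|^2)^{-k}$. The function $1+|x+tu|^2$ is affine in $u\in S_P$. Hence, for $f=f_0$, every $g_\sigma$ is a bubble.

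\subsection{Preliminaries}

We need two formulas for integrating over all spheres.

\begin{lemma}\label{lemPairs}
For any measurable $H\geqslant0$ on $\Rset^n\times\Rset^n$,
\[
\int\int_{S_P}\int_{S_P}\frac{H(x+tu,x+tv)}{|u-v|^{2k}}\,du\,dv\,d\mu=\frac{M_k(n-2k)}{|\Sset^{n-1}|}\int_{\Rset^n}\int_{\Rset^n}\frac{H(y,z)}{|y-z|^{2n}}\,dy\,dz .
\]
In particular, a measurable set of pairs is null in $\Rset^n\times\Rset^n$ if and only if its trace on $\sigma\times\sigma$ is null for $\mu$-a.e.\ $\sigma$.
\end{lemma}

\begin{proof}
Fix $P,u,v$, and substitute $y=x+tu$ and $s=t|u-v|$. Then
\[
t^{-n-1}dt=|u-v|^ns^{-n-1}ds,\qquad x+tv=y+s\omega,\qquad\omega=\frac{v-u}{|v-u|}.
\]
The joint law of $(P,u,v)$ is invariant under $O(n)$. So $\omega$ is uniformly distributed on $\Sset^{n-1}$ and independent of $|u-v|$. The average of $|u-v|^{n-2k}$ is $M_k(n-2k)$. Finally, for $z=y+s\omega$, the product of $s^{-n-1}ds$ and the probability measure on $\Sset^{n-1}$ is $|\Sset^{n-1}|^{-1}|y-z|^{-2n}dz$.
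\end{proof}

The second formula is classical. There is a constant $\beta_{n,k}>0$ such that, for any measurable $H\geqslant0$ on $(\Rset^n)^{k+2}$,
\begin{equation}\label{eqBP}
\int t^{n(k+2)}\int_{S_P^{k+2}}H(x+tu_0,\dots,x+tu_{k+1})\,\Delta^{n-k}\,d\mathbf u\,d\mu=\beta_{n,k}\int_{(\Rset^n)^{k+2}}H .
\end{equation}
To obtain it, apply the affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SchneiderWeil} to the $(k+1)$-flat spanned by the $k+2$ points. This gives the factor $(t^{k+1}\Delta)^{n-k-1}$. Then apply the spherical formula \cite[Theorem 7.3.1]{SchneiderWeil} inside the flat, which gives the factor $t^{(k+1)^2-1}\Delta$. The product of the two factors is $t^{n(k+2)}t^{-n-1}\Delta^{n-k}$.

Next we identify the constant.

\begin{lemma}\label{lemConstant}
For every $q>n/k$, the functions \eqref{eqBubble} give equality in \eqref{eqMain}.
\end{lemma}

\begin{proof}
Put $Q=kq$. For any $f\geqslant0$, with $y=x+tu$ and $z=x+tv$, we have
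\[
\big(g_\sigma(u)g_\sigma(v)\big)^{q/2}|u-v|^{Q-2k}=\big(f(y)f(z)\big)^{q/2}\,|y-z|^Q\,|u-v|^{-2k}.
\]
Hence Lemma \ref{lemPairs} gives
\begin{equation}\label{eqTwoPoint}
\begin{split}
\int\int_{S_P}\int_{S_P}&\big(g_\sigma(u)g_\sigma(v)\big)^{q/2}|u-v|^{Q-2k}\,du\,dv\,d\mu\\
&=\frac{M_k(n-2k)}{|\Sset^{n-1}|}\int_{\Rset^n}\int_{\Rset^n}\big(f(y)f(z)\big)^{q/2}|y-z|^{Q-2n}\,dy\,dz .
\end{split}
\end{equation}
Both sides of \eqref{eqMain} change in the same way under translations, dilations and multiplication by constants. So it suffices to take $f=f_0$.

By Section \ref{subsecMobius}, the left hand side of \eqref{eqTwoPoint} then equals $M_k(Q-2k)\int(\Rscr f_0)^qd\mu$. By stereographic projection, the double integral on the right equals $2^{-Q}|\Sset^n|^2M_n(Q-2n)$, and $\|f_0\|_{L^{n/k}}^q=2^{-Q}|\Sset^n|^{Q/n}$. Thus
\[
\frac{\int(\Rscr f_0)^qd\mu}{\|f_0\|_{L^{n/k}}^q}=|\Sset^n|^{1-Q/n}\,\frac{|\Sset^n|}{|\Sset^{n-1}|}\,\frac{M_k(n-2k)\,M_n(Q-2n)}{M_k(Q-2k)} .
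\]
From \eqref{eqM},
\[
\frac{M_k(n-2k)\,M_n(Q-2n)}{M_k(Q-2k)}=\frac{\Gamma(\frac{n+1}2)}{2\sqrt\pi\,\Gamma(\frac n2)}\cdot\frac{\Gamma(\frac{n-k}2)\,\Gamma(\frac{Q-n}2)}{\Gamma(\frac{Q-k}2)} .
\]
Since $|\Sset^n|/|\Sset^{n-1}|=\sqrt\pi\,\Gamma(\frac n2)/\Gamma(\frac{n+1}2)$, we arrive at \eqref{eqConstant}.
\end{proof}

\begin{lemma}\label{lemRange}
If $\Rscr$ is bounded from $L^{n/k}(\Rset^n)$ to $L^q(\mu)$, then $n/k<q\leqslant(k+2)n/k$.
\end{lemma}

\begin{proof}
If $f$ is the characteristic function of the ball of radius $2$ about the origin, then $\Rscr f=t^k$ for $|x|<1$ and $t<1$. Hence $\int_0^1t^{kq-n-1}dt<\infty$, that is, $q>n/k$.

Now let $f$ be the characteristic function of the $\delta$-neighborhood of a fixed $k$-sphere of radius $1$. Then $\|f\|_{L^{n/k}}\leqslant C\delta^{k(n-k)/n}$. The space of $k$-spheres has dimension
\[
n+1+(k+1)(n-k-1)=(k+2)(n-k),
\]
and $\Rscr f\geqslant1/2$ on a ball of radius comparable to $\delta$ in this space. Hence $\|\Rscr f\|_{L^q(\mu)}\geqslant c\,\delta^{(k+2)(n-k)/q}$. Letting $\delta\to0$ gives $(k+2)/q\geqslant k/n$.
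\end{proof}

\subsection{Proof of the inequality}\label{subsecCases}

In each of three cases we shall obtain a chain
\begin{equation}\label{eqChain}
\int(\Rscr f)^q\,d\mu\leqslant\mathcal E(f)\leqslant C\,\|f\|_{L^{n/k}(\Rset^n)}^q .
\end{equation}
The first inequality will come from a reversed inequality applied to each $g_\sigma$, and both inequalities will be equalities for $f=f_0$. By Lemma \ref{lemConstant}, the constant $C$ is then necessarily $\Cscr_{n,k,q}$. Below, $c_1,c_2,c_3$ denote positive constants depending only on $n$, $k$ and $q$.

\medskip\noindent\textbf{Case 1}. \textit{$q\geqslant2$ and $n/k<q\leqslant2n/k$.}

Apply \eqref{eqRHLS} to $g_\sigma$ with $\lambda=kq-2k$; when $q=2$ it is a trivial identity. Integrating over $\sigma$ and using \eqref{eqTwoPoint}, we get
\[
\int(\Rscr f)^q\,d\mu\leqslant c_1\int_{\Rset^n}\int_{\Rset^n}\frac{f(y)^{q/2}f(z)^{q/2}}{|y-z|^{2n-kq}}\,dy\,dz=:\mathcal E(f),
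\]
with equality for $f_0$.

If $kq=2n$, then $\mathcal E(f)=c_1\|f\|_{L^{n/k}}^q$. Otherwise $\gamma=2n-kq$ lies in $(0,n)$, and we apply Theorem A(i) to $F=f^{q/2}$, with $p=2n/(kq)$. We have $\|F\|_{L^p}^2=\|f\|_{L^{n/k}}^q$ and $f_0^{q/2}=(1+|y|^2)^{-n/p}$. This gives the second inequality in \eqref{eqChain}, with equality for $f_0$.

\medskip\noindent\textbf{Case 2}. \textit{$k=1$ and $\max\{3,n\}<q\leqslant3n$.}

Put $\lambda=q/3-1>0$ and $\gamma=n-q/3\in[0,2n/3)$, and write $y_i=x+tu_i$. By \eqref{eqTriangle}, we have $t^3\Delta=\frac12\prod_{i<j}|y_i-y_j|$. Therefore
\[
\prod_{i=0}^2g_\sigma(u_i)^{1+\lambda}\,\Delta^\lambda=2^\gamma\,t^{3n}\Delta^{n-1}\prod_{i=0}^2f(y_i)^{q/3}\prod_{i<j}|y_i-y_j|^{-\gamma}.
\]
Apply Theorem \ref{thmREVERSED} to $g_\sigma$, integrate over $\sigma$, and use \eqref{eqBP}. The result is
\[
\int(\Rscr f)^q\,d\mu\leqslant c_2\int_{(\Rset^n)^3}\prod_{i=0}^2f(y_i)^{q/3}\prod_{i<j}|y_i-y_j|^{-\gamma}\,dy_0\,dy_1\,dy_2=:\mathcal E(f),
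\]
with equality for $f_0$.

If $q=3n$, then $\gamma=0$ and $\mathcal E(f)=c_2\|f\|_{L^n}^q$. Otherwise we apply Theorem A(ii) to $F=f^{q/3}$, with $p=3n/q$. We have $\|F\|_{L^p}^3=\|f\|_{L^n}^q$ and $f_0^{q/3}=(1+|y|^2)^{-n/p}$. Again \eqref{eqChain} follows, with equality for $f_0$.

\medskip\noindent\textbf{Case 3}. \textit{$k=n-2$ and $q=n^2/k$.}

Apply Theorem \ref{thmREVERSED} with $\lambda=2=n-k$. Here $1+\lambda/k=n/k$, and
\[
\prod_{i=0}^{k+1}g_\sigma(u_i)^{n/k}\,\Delta^2=t^{n(k+2)}\Delta^{n-k}\prod_{i=0}^{k+1}f(x+tu_i)^{n/k}.
\]
By \eqref{eqBP},
\[
\int(\Rscr f)^q\,d\mu\leqslant c_3\Big(\int_{\Rset^n}f^{n/k}\,dy\Big)^{k+2}=c_3\|f\|_{L^{n/k}}^q=:\mathcal E(f),
\]
with equality for $f_0$.

\medskip
Cases 1 and 3 give the inequalities in Theorem \ref{thmSPHERES}. For $k=1$, Case 1 covers $n<q\leqslant2n$. Since $2n>\max\{3,n\}$, Case 2 covers the rest of the range $n<q\leqslant3n$. Together with Lemma \ref{lemRange}, this proves every assertion of Theorems \ref{thmPLANE}--\ref{thmSPHERES} except for the uniqueness of the optimal functions.

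\section{Classification of optimal functions: Proof of Theorems \ref{thmPLANE}, \ref{thmCIRCLES} and \ref{thmSPHERES}}\label{secCLASSIFICATION}

\subsection{From bubbles on spheres to bubbles on $\Rset^n$}

No regularity of an optimal function is known in advance, so the following lemma is stated for measurable functions.

\begin{lemma}\label{lemRigidity}
Let $f\in L^{n/k}(\Rset^n)$ be non-negative and not zero. Suppose that, for $\mu$-a.e.\ $\sigma$, the function $g_\sigma$ is a.e.\ equal either to zero or to a bubble. Then $f$ is of the form \eqref{eqBubble}.
\end{lemma}

\begin{proof}
\textbf{Step 1}. \textit{Positivity.}

On almost every sphere, almost no pair $(y,z)$ satisfies $f(y)>0=f(z)$. By Lemma \ref{lemPairs}, the set $\{f>0\}\times\{f=0\}$ is null. Hence $f>0$ a.e.

Put $F=f^{-1/k}$. For a.e.\ $\sigma$, the function $u\mapsto F(x+tu)$ agrees a.e.\ on $S_P$ with a positive affine function.

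\medskip\noindent\textbf{Step 2}. \textit{The function $F$ is locally essentially bounded.}

Substitute $x=y-tu$ and use Fubini's theorem. For a.e.\ $y$, the following holds for a.e.\ $(t,P,u)$:
\begin{equation}\label{eqGood}
\begin{gathered}
v\mapsto F(y+t(v-u))\text{ agrees a.e.\ on }S_P\text{ with a positive affine function }\ell,\\
\text{and }\ell(u)=F(y).
\end{gathered}
\end{equation}
Choose $t\in(1,2)$, the subspace $P$, and $u,v\in S_P$ uniformly at random, and let $W=t(v-u)$. Then $|W|<4$. The law of $W$ is absolutely continuous, because it is rotation invariant and $|W|$ has a density.

Fix $R>0$. The measure of $E=\{F>M\}\cap\{|z|<R+4\}$ tends to zero as $M\to\infty$. We can therefore fix $M$ such that, for every $y$, the event $y+W\in E$ has probability less than $1/2$.

For a.e.\ $y$ with $|y|<R$, there is then a triple $(t,P,u)$ satisfying \eqref{eqGood} for which $\ell\leqslant M$ on a subset of $S_P$ of measure greater than $1/2$. This subset contains a pair of antipodal points $\pm v$. Since $\ell$ is positive and affine,
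\[
F(y)=\ell(u)\leqslant\ell(u)+\ell(-u)=\ell(v)+\ell(-v)\leqslant2M .
\]

\medskip\noindent\textbf{Step 3}. \textit{The function $F$ is a quadratic polynomial.}

For a.e.\ $(t,P)$ and every spherical harmonic $Y$ of degree two on $S_P$, we have
\[
\int_{S_P}F(x+tu)\,Y(u)\,du=0\qquad\text{for a.e. }x .
\]
By Step 2 we may mollify in $x$. For a.e.\ $P$, a mollification $F_\varepsilon$ of $F$ satisfies the same identity for all $x$ and, by continuity, for all $t$. Differentiating twice at $t=0$, we find that the quadratic form $u\mapsto D^2F_\varepsilon(x)[u,u]$ is orthogonal to every such $Y$. So it is constant on $S_P$. By continuity this holds for all $P$.

Since $\dim P\geqslant2$, we conclude that $D^2F_\varepsilon(x)=\alpha(x)\,\mathrm{Id}$ for a smooth function $\alpha$. For $i\neq j$ we have $\partial_j\alpha=\partial_i(\partial_i\partial_jF_\varepsilon)=0$. As $n\geqslant2$, the function $\alpha$ is constant. Thus $F_\varepsilon$ lies in the span of $1,y_1,\dots,y_n,|y|^2$. This space is finite dimensional, so it also contains $F$.

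Finally, $F>0$ a.e.\ and $F^{-n}=f^{n/k}$ is integrable. Hence $F$ is not constant and has no zero. This means that $F=a(b^2+|y-\overline y|^2)$ with $a,b>0$.
\end{proof}

\subsection{Completion of the proofs}

By Lemma \ref{lemConstant}, the functions \eqref{eqBubble} give equality in \eqref{eqMain}. Conversely, let $f\neq0$ give equality, for exponents covered by Theorem \ref{thmCIRCLES} or Theorem \ref{thmSPHERES}. Then $|f|$ gives equality in both inequalities of \eqref{eqChain}. We distinguish two cases.

\smallskip\noindent\textbf{Case 1}. Suppose that $q>2$. Then the reversed inequality used in Section \ref{subsecCases} has $\lambda>0$. All terms of \eqref{eqChain} are finite, so the reversed inequality for $|g_\sigma|$ is an equality for $\mu$-a.e.\ $\sigma$. By Theorem B or Theorem \ref{thmREVERSED}, the hypothesis of Lemma \ref{lemRigidity} holds for $|f|$. Hence $|f|$ is of the form \eqref{eqBubble}.

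\smallskip\noindent\textbf{Case 2}. Suppose that $q=2$. Then $n<2k$, and $|f|$ is a maximizer in Theorem A(i) with $\gamma=2(n-k)$ and $p=n/k$. Again $|f|$ is of the form \eqref{eqBubble}.

\smallskip
In both cases we also have $|\Rscr f|=\Rscr|f|$ a.e. Therefore $f/|f|$ is a.e.\ constant on almost every sphere. By Lemma \ref{lemPairs}, it is a.e.\ constant on $\Rset^n$. This completes the proofs of Theorems \ref{thmCIRCLES} and \ref{thmSPHERES}, and hence that of Theorem \ref{thmPLANE}.

\subsection{The remaining exponents}

For circles, no exponent is left open. For $k\geqslant2$, we have \emph{not} proved \eqref{eqMain} in the whole range $n/k<q\leqslant(k+2)n/k$ allowed by Lemma \ref{lemRange}.

We expect it to hold there. One further case can be read off from known results. When $n=3$ and $k=2$, the function $t^{-1}\Rscr f$ solves the wave equation with data $(0,f)$. Foschi's sharp Strichartz inequality \cite{Foschi} and Theorem A(i) then combine to give \eqref{eqMain} for $q=4$, with the constant $\frac3{32\pi}(2\pi^2)^{-2/3}=\Cscr_{3,2,4}$.

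The argument of Case 3 in Section \ref{subsecCases} shows that the endpoint inequality for any pair $(n,k)$ would follow from \eqref{eqSimplex} with $\lambda=n-k$. We do not know whether \eqref{eqSimplex} holds when $k\geqslant2$ and $\lambda\neq2$. The case $\lambda=1$, which corresponds to hyperspheres, seems the most interesting one.

\end{document}
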